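\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\textit{\roman*})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}

\title{Local Moufang sets and local Jordan pairs: a short proof}
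\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Medts and Rijcken proved that a special local Moufang set with abelian root groups, subject to a bilinearity condition and a restriction on the characteristic, determines a local Jordan pair. We give a short proof from the axioms: one identity gives the fundamental formula, and two substitutions in its linearization give the other Jordan pair axioms. We also shorten the opposite construction, and we show that the additional hypothesis in their characterization theorem always holds.
\end{abstract}

\section{Introduction}

Moufang sets were defined by Tits \cite{Tits} as an abstract setting for groups of rank one. De Medts and Weiss \cite{DW} attached a Moufang set to each Jordan division algebra. De Medts and Segev \cite{DS} obtained a converse for special Moufang sets with abelian root groups, assuming a linearity condition and characteristic different from $2$ and $3$. Gr\"uninger has since weakened these assumptions; see \cite[\S1]{Gr24} for an account.

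Local Moufang sets \cite{PSL} are the analogue for local rather than division structures. In \cite{DMR}, and again in the thesis \cite[Chapter~7]{Thesis}, De Medts and Rijcken construct a local Moufang set $\M(V)$ from any local Jordan pair $V$. Their main result \cite[Theorem~5.12]{DMR} goes the other way: a local Moufang set $\M$ with four properties (J1)--(J4) determines a local Jordan pair $V$. Its proof uses an inductive study of divisibility in the root groups, one series of identities for the first Jordan pair axiom, and a much longer series, adapted from Jordan algebra theory, for the second. They then show $\M\cong\M(V)$ under a further hypothesis, and leave open whether it is needed.

We reprove the main result with the same hypotheses and conclusion (Theorem~\ref{thm:main}). Divisibility follows at once from the equalities $Q_{2a}=4Q_a$ and $Q_{3a}=9Q_a$, in which all the maps are bijective. The Jordan pair axioms follow from two facts: the $\mu$-maps preserve the triple product, and $\{a,a^{-1},u\}=2u$. Linearizing the first fact produces a derivation, and evaluating the derivation rule at two pairs of arguments gives the first two axioms. No Jordan identity is quoted in this proof. We also reprove the other two theorems, and the further hypothesis turns out to be redundant (Theorem~\ref{thm:back}).

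Several ingredients are known. The constructions are those of \cite{DMR}, as is the use of a Vandermonde system to linearize identities on units. The identities of Proposition~\ref{prop:mu} occur in \cite{DS,PSL,DMR}; we include proofs so that nothing depends on those papers. It is classical that the linearized fundamental formula describes a derivation. The closest use of this that we know is by Gr\"uninger \cite[\S\S3--4]{Gr14}, who also evaluates such derivations at the identity element. He works in algebras where the counterpart of the first axiom is assumed, whereas here it is deduced. Treating a Moufang set as two groups glued along their units is in the spirit of Loos's division pairs \cite{LoosDiv}.

\paragraph*{Outline of the paper.}
Sections~\ref{sec:LMS} and~\ref{sec:special} derive what we need about $\mu$-maps. Section~\ref{sec:JP} recalls Jordan pairs and constructs $\M(V)$; the case-by-case computation of its $\mu$-maps in \cite{DMR} is replaced by the observation that a certain permutation has order three. Section~\ref{sec:main} proves the main theorem and does not use Section~\ref{sec:constr}. Section~\ref{sec:back} shows that the two constructions are mutually inverse.

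\section{Local Moufang sets}\label{sec:LMS}

\subsection{Definition and notation}

Maps act on the right, $g^h=h^{-1}gh$, and $\sigma$ denotes a sign. For an equivalence relation $\sim$ on a set $X$, we write $\overline{x}$ for the class of $x$ and $\overline{X}$ for the set of classes. A bar also denotes the action induced on $\overline{X}$.

\begin{definition}[\cite{PSL}]
Let $|\overline{X}|>2$. For each $x\in X$ let $U_x$ be a group of permutations of $X$ preserving $\sim$, and put $G=\langle U_x\mid x\in X\rangle$. These data form a \emph{local Moufang set} $\M$, with \emph{root groups} $U_x$, if for all $x,y\in X$ and $g\in G$:
\begin{itemize}[leftmargin=5em]
\item[(LM1)] $x\sim y$ implies $\overline{U_x}=\overline{U_y}$;
\item[(LM2)] $U_x$ fixes $x$ and is sharply transitive on $X\setminus\overline{x}$;
\item[(LM2$'$)] $\overline{U_x}$ fixes $\overline{x}$ and is sharply transitive on $\overline{X}\setminus\{\overline{x}\}$;
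\item[(LM3)] $U_x^g=U_{xg}$.
\end{itemize}
An \emph{isomorphism} is a bijection $\varphi$ of the underlying sets which matches the equivalence classes and carries each $U_x$ to the root group of $x\varphi$.
\end{definition}

Fix points $0\not\sim\infty$. The choice is immaterial: by (LM2) and $|\overline{X}|>2$, the group $G$ is transitive on $X$, and hence on pairs of non-equivalent points.

\begin{notation}
Put $V^+=X\setminus\overline{\infty}$ and $V^-=X\setminus\overline{0}$. For $x\in V^+$ and $y\in V^-$, define $\alpha_x\in U_\infty$ and $\zeta_y\in U_0$ by $0\alpha_x=x$ and $\infty\zeta_y=y$. The operations
\[x+z=x\alpha_z,\qquad y\oplus w=y\zeta_w\]
make $V^+$ and $V^-$ into groups isomorphic to $U_\infty$ and $U_0$. We denote their negations by $-$ and $\ominus$. Finally, put $I^+=\overline{0}$ and $I^-=\overline{\infty}$.
\end{notation}

Translations preserve $\sim$, so $I^\sigma$ is a subgroup of $V^\sigma$ whose cosets are the equivalence classes contained in $V^\sigma$.

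\subsection{Units and \texorpdfstring{$\mu$}{mu}-maps}

A \emph{unit} is a point of $V^+\cap V^-=V^\sigma\setminus I^\sigma$. Units exist, and both negations preserve them. The \emph{$\mu$-map} of a unit $a$ is
\[\mu_a=\zeta_{-a}\,\alpha_a\,\zeta_a^{-1},\]
and it interchanges $0$ and $\infty$.

\begin{lemma}\label{lem:swap}
If $g\in G$ interchanges $0$ and $\infty$, then $\alpha_x^g=\zeta_{xg}$ and $\zeta_y^g=\alpha_{yg}$. Hence $g$ restricts to group isomorphisms $V^\sigma\to V^{-\sigma}$, which map $I^\sigma$ onto $I^{-\sigma}$ and units onto units.
\end{lemma}
\begin{proof}
By (LM3), $\alpha_x^g$ lies in $U_0$, and it sends $\infty$ to $xg$. The argument for $\zeta_y^g$ is the same.
\end{proof}

\section{Special local Moufang sets}\label{sec:special}

In this section we assume the first three conditions of \cite{DMR}:
\begin{itemize}[leftmargin=4em]
\item[(J1)] $\M$ is \emph{special}, that is, $\ominus a=-a$ for every unit $a$;
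\item[(J2)] $U_\infty$ is abelian;
\item[(J3)] for every unit $a\in V^+$, the elements $2a$ and $3a$ are units.
\end{itemize}
By Lemma~\ref{lem:swap}, $V^-$ is abelian too and satisfies the analogue of (J3). In \cite{DMR}, (J1) is written as $(-a)\tau=-(a\tau)$ for a $\mu$-map $\tau$. This is the same condition, since $(-a)\tau=\ominus(a\tau)$.

Call a pair $(a,b)$ \emph{admissible} in $V^\sigma$ if $a$, $b$ and their sum in $V^\sigma$ are units.

\begin{lemma}\label{lem:gen}
Let $a$ be a unit, and compute in $V^\sigma$.
\begin{enumerate}
\item For $x\in V^\sigma$, at most one of the elements $x+ta$ with $t\in\{0,\pm1,\pm2\}$ is a non-unit.
\item The units $b$ for which $(a,b)$ is admissible generate $V^\sigma$. Consequently, a biadditive map on $V^\sigma\times V^\sigma$ is determined by its values on admissible pairs.
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
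\item Up to sign, two of these elements differ by $a$, $2a$, $3a$ or $4a$, and none of these is in $I^\sigma$.
\item Applying (\textit{i}) to $x$ and to $x+a$, we find $t$ such that $(a,x+ta)$ is admissible. The pair $(a,a)$ is admissible as well, and $x=(x+ta)-ta$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:mu}
For all units $a$ and $b$, the following hold:
\begin{enumerate}
\item $a\mu_a=-a$ and $\mu_a=\zeta_{-a}\alpha_a\zeta_{-a}=\alpha_a\zeta_{-a}\alpha_a$;
\item $\mu_{-a}=\mu_a=\mu_a^{-1}$;
\item $\mu_a^{\mu_b}=\mu_{a\mu_b}$;
\item $a\mu_b-a\mu_{a+b}=a+2b$, if $(a,b)$ is admissible in $V^+$.
\end{enumerate}
\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item By (J1), $\zeta_{-a}=\zeta_a^{-1}$, so $\mu_a=\zeta_{-a}\alpha_a\zeta_{-a}$. The three factors move $a$ to $\infty$, to $\infty$ and to $-a$. Lemma~\ref{lem:swap} now gives $\alpha_a\mu_a=\mu_a\zeta_{-a}$, whence $\mu_a=\alpha_a\mu_a\zeta_a=\alpha_a\zeta_{-a}\alpha_a$.

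\item By (\textit{i}), $\mu_{-a}=\mu_a^{-1}$. If $(a,b)$ is admissible in $V^+$, then $(a+b)\ominus a$ is a unit because $a+b\not\sim a$, and (\textit{i}) gives
\begin{equation}\label{eq:hua}
b\mu_a=\bigl((a+b)\ominus a\bigr)+a.
\end{equation}
Both groups are abelian and their negations agree on units, so negating $a$ and $b$ negates the right side. Thus $(-b)\mu_{-a}=-(b\mu_a)=(-b)\mu_a$. These elements $-b$ generate $V^+$, so $\mu_a$ and $\mu_{-a}$ induce the same isomorphism $V^+\to V^-$. Taking inverses, they also agree on $V^-$.

\item Put $c=a\mu_b$. By Lemma~\ref{lem:swap}, $(\zeta_{-a}\alpha_a\zeta_{-a})^{\mu_b}=\alpha_{-c}\zeta_c\alpha_{-c}=\mu_{-c}=\mu_c$.

\item Put $s=a+b$. Applied to the admissible pairs $(b,a)$ and $(s,-a)$, formula \eqref{eq:hua} gives
\[a\mu_b=(s\ominus b)+b,\qquad -(a\mu_s)=(b\ominus s)+s.\]
Add these equations, noting that $b\ominus s=-(s\ominus b)$ by (J1).\qedhere
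\end{enumerate}
\end{proof}

\section{From local Jordan pairs to local Moufang sets}\label{sec:JP}

\subsection{Preliminaries on Jordan pairs}

\begin{definition}[\cite{Loos}]
Let $V=(V^+,V^-)$ be a pair of modules over a commutative ring, with quadratic maps $Q\colon V^\sigma\to\Hom(V^{-\sigma},V^\sigma)$. Write $Q_{x,z}=Q_{x+z}-Q_x-Q_z$ and $\{x,y,z\}=yQ_{x,z}$. We call $V$ a \emph{Jordan pair} if every scalar extension satisfies
\begin{itemize}[leftmargin=4em]
\item[(JP1)] $\{x,y,wQ_x\}=\{y,x,w\}Q_x$;
\item[(JP2)] $\{yQ_x,y,u\}=\{x,xQ_y,u\}$;
\item[(JP3)] $Q_{yQ_x}=Q_xQ_yQ_x$.
\end{itemize}
An \emph{ideal} is a pair $(N^+,N^-)$ of submodules such that $N^\sigma$ contains $yQ_n$, $mQ_x$ and $\{n,y,x\}$ for all $n\in N^\sigma$, $m\in N^{-\sigma}$, $x\in V^\sigma$ and $y\in V^{-\sigma}$. An element $x$ is \emph{invertible} if $Q_x$ is bijective, and then $x^{-1}=xQ_x^{-1}$. The pair is \emph{local} if its non-invertible elements form a proper ideal.

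A pair $(x,y)\in V^\sigma\times V^{-\sigma}$ is \emph{quasi-invertible} if the map $B_{x,y}\colon u\mapsto u-\{x,y,u\}+uQ_yQ_x$ is bijective, and then $x^y=(x-yQ_x)B_{x,y}^{-1}$. The \emph{radical} $\Rad V^\sigma$ consists of those $x$ for which every $(x,y)$ is quasi-invertible.
\end{definition}

The following standard facts are all that we quote. The proof of the main theorem uses only the last one, and only to identify the radical.

\begin{proposition}\label{prop:loos}
Let $V$ be a Jordan pair, $x\in V^\sigma$ and $y,w\in V^{-\sigma}$.
\begin{enumerate}
\item If $v\in V^+$ is invertible, then $Q_{v^{-1}}=Q_v^{-1}$, and $(Q_v^{-1},Q_v)$ is an isomorphism from $(V^+,V^-)$ to the opposite pair $(V^-,V^+)$.
\item If $x$ is invertible, then $(x,y)$ is quasi-invertible exactly when $x^{-1}-y$ is invertible, and then $x^y=(x^{-1}-y)^{-1}$.
\item If $(x,y)$ is quasi-invertible, so is $(y,x)$, and $x^y=x+y^xQ_x$.
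\item If $(x,y)$ and $(x,y+w)$ are quasi-invertible, so is $(x^y,w)$, and $x^{y+w}=(x^y)^w$.
\item If $V$ is local, then $\Rad V$ is the ideal of non-invertible elements.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (\textit{i}) is immediate from (JP3). For the other parts see \cite[2.12, 3.3, 3.7 and 4.4]{Loos}, in this order.
\end{proof}

\subsection{The local Moufang set \texorpdfstring{$\M(V)$}{M(V)}}\label{sec:constr}

Let $V$ be any local Jordan pair. If $r\in\Rad V^\sigma$ and $x\in V^{-\sigma}$, then Proposition~\ref{prop:loos}(\textit{iii}) shows that $r^x\in\Rad V^\sigma$ and $x^r\equiv x$ modulo the radical. For invertible $x$ this says $(x^{-1}-r)^{-1}\equiv x$, so inversion maps cosets of the radical onto cosets of the radical.

\begin{construction}\label{con:MV}
Form $X(V)$ from the disjoint union of $V^+$ and $V^-$ by identifying each invertible $x$ with $-x^{-1}$. Write $[x]$ for the point represented by $x$. The images of the cosets of $\Rad V^+$ and $\Rad V^-$ partition $X(V)$ into at least three classes; this defines $\sim$. Let $0$ and $\infty$ be the points represented by the zeros of $V^+$ and $V^-$. For $v\in V^+$ and $w\in V^-$, define
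\begin{align*}
[x]\alpha_v&=[x+v]\quad(x\in V^+), & [y]\alpha_v&=[y^v]\quad(y\in\Rad V^-),\\
[y]\zeta_w&=[y+w]\quad(y\in V^-), & [x]\zeta_w&=[x^w]\quad(x\in\Rad V^+).
\end{align*}
By Proposition~\ref{prop:loos}(\textit{iv}), these are actions of the groups $V^+$ and $V^-$, and they preserve $\sim$. Call the resulting permutation groups $U_\infty$ and $U_0$, and put
\[U_{[x]}=U_0^{\alpha_x}\quad(x\in V^+),\qquad U_{[y]}=U_\infty^{\zeta_y}\quad(y\in V^-).\]
We will see that the two definitions agree where both apply. The result is denoted by $\M(V)$.
\end{construction}

\begin{remark}
This is the object $\M(V)$ of \cite{DMR}, where the points are classes $[x,y]$ in the projective space of $V$. The dictionary is $[x]\leftrightarrow[x,0]$ and $[y]\leftrightarrow[e,e^{-1}+y]$, for a fixed invertible $e\in V^+$.
\end{remark}

For invertible $v\in V^+$, Proposition~\ref{prop:loos}(\textit{i}) shows that
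\[[x]\nu_v=[xQ_v^{-1}]\quad(x\in V^+),\qquad [y]\nu_v=[yQ_v]\quad(y\in V^-)\]
is a well-defined involution of $X(V)$ which preserves $\sim$ and conjugates $\alpha_x$ to $\zeta_{xQ_v^{-1}}$.

\begin{proposition}\label{prop:three}
If $v\in V^+$ is invertible and $w=v^{-1}$, then $\nu_v=\alpha_v\zeta_w\alpha_v=\zeta_w\alpha_v\zeta_w$.
\end{proposition}
\begin{proof}
Put $g=\alpha_v\nu_v$. Conjugation by $\nu_v$ interchanges $\alpha_v$ and $\zeta_w$, so $g^3=\alpha_v\zeta_w\alpha_v\nu_v$, and it suffices to prove $g^3=1$.

Let $y\in V^-$ with $w-y$ invertible. Then $(v,y)$ and $(y,v)$ are quasi-invertible, and $[y]\alpha_v=[y^v]$. Indeed, this is the definition if $y$ is in the radical, and otherwise $[y]\alpha_v=[v-y^{-1}]=[(y^{-1}-v)^{-1}]=[y^v]$. Since $y^vQ_v=v^y-v$ and $v^y=(w-y)^{-1}$, we obtain
\[[y]\xrightarrow{\;g\;}[v^y-v]\xrightarrow{\;\alpha_v\;}[v^y]=[y-w]\xrightarrow{\;\nu_v\;}[yQ_v-v]\xrightarrow{\;g\;}[y].\]
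Thus $g^3$ fixes every point outside the classes of $0$ and $[w]$. Its fixed point set is $g$-invariant, and $0g=[w]$ and $[w]g=[-v]g=\infty$. Hence it fixes those two classes pointwise too.
\end{proof}

\begin{theorem}\label{thm:MV}
For every local Jordan pair $V$, the structure $\M(V)$ is a special local Moufang set, and $\mu_{[v]}=\nu_v$ for all invertible $v\in V^+$.
\end{theorem}
\begin{proof}
Let $v\in V^+$ be invertible and $w=v^{-1}$, so that $[v]=[-w]$. Proposition~\ref{prop:three} gives $U_0^{\alpha_v}=U_0^{\zeta_w\alpha_v}=U_0^{\nu_v\zeta_{-w}}=U_\infty^{\zeta_{-w}}$, so the root groups are well defined. Axioms (LM2) and (LM2$'$) hold at $0$ and $\infty$, where the groups act by translations, and hence everywhere by conjugation. Axiom (LM1) holds because $\overline{\alpha_x}$ and $\overline{\zeta_y}$ depend only on $x$ and $y$ modulo the radical.

Say that $g$ is \emph{good at} a point $p$ if $U_p^g=U_{pg}$. By construction, each $\alpha_x$ is good on $[V^+]$, each $\zeta_y$ is good on $[V^-]$, and $\nu_v$ is good everywhere. If $p\sim\infty$, then both $p$ and $p\zeta_{-w}\nu_v\sim[-v]$ lie in $[V^-]$, so $\alpha_v=\zeta_{-w}\nu_v\zeta_{-w}$ is good at $p$. Thus $\alpha_v$ is good everywhere, and so is $\zeta_w=\alpha_v^{\nu_v}$. The invertible elements generate $V^\sigma$, being the complement of a proper subgroup. Hence these permutations generate $G$, and (LM3) follows.

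Finally, the two negatives of $[v]=[-w]$ are $[-v]$ and $[w]$, which coincide. So $\M(V)$ is special, and $\mu_{[v]}=\zeta_w\alpha_v\zeta_w=\nu_v$.
\end{proof}

\section{From local Moufang sets to local Jordan pairs}\label{sec:main}

\subsection{The construction and its first properties}

\begin{construction}\label{con:V}
Let $\M$ satisfy (J1)--(J3). From now on we regard $V^+$ and $V^-$ as separate abelian groups and write $+$ for both operations. For a unit $a\in V^\sigma$, let $Q_a\colon V^{-\sigma}\to V^\sigma$ be the isomorphism induced by $\mu_a$, and let $a^{-1}$ be the point $-a$, viewed in $V^{-\sigma}$. By Proposition~\ref{prop:mu},
\[a^{-1}Q_a=a,\qquad Q_{-a}=Q_a,\qquad Q_{a^{-1}}=Q_a^{-1}.\]
The last condition of \cite{DMR}, assumed for the rest of this section, is:
\begin{itemize}[leftmargin=4em]
\item[(J4)] for each $\sigma$ there is a biadditive map $V^\sigma\times V^\sigma\to\Hom(V^{-\sigma},V^\sigma)$, $(x,z)\mapsto Q_{x,z}$, such that $Q_{a,b}=Q_{a+b}-Q_a-Q_b$ for all admissible pairs $(a,b)$.
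\end{itemize}
By Lemma~\ref{lem:gen}(\textit{ii}), these maps are unique and symmetric. We put $\{x,y,z\}=yQ_{x,z}$.
\end{construction}

\begin{lemma}\label{lem:basic}
Let $a\in V^\sigma$ be a unit.
\begin{enumerate}
\item $Q_{a,a}=2Q_a$, and $V^\sigma$ is uniquely $2$- and $3$-divisible.
\item If $\sigma=+$, then $\{a,a^{-1},u\}=2u$ for all $u\in V^+$.
\item $\{x,y,z\}\mu_a=\{x\mu_a,y\mu_a,z\mu_a\}$ for both triple products and all arguments.
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item The admissible pairs $(a,a)$ and $(2a,-a)$ give $Q_{2a}=2Q_a+Q_{a,a}$ and $Q_a=Q_{2a}+Q_a-2Q_{a,a}$. Hence $Q_{a,a}=2Q_a$ and $Q_{2a}=4Q_a$. The pair $(2a,a)$ then gives $Q_{3a}=9Q_a$. As $Q_a$, $Q_{2a}$ and $Q_{3a}$ are bijective, so is multiplication by $4$ and by $9$ on $V^\sigma$.
\item If $(a,u)$ is admissible, then by Proposition~\ref{prop:mu}(\textit{i}) and (\textit{iv}),
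\[\{a,a^{-1},u\}=-a\mu_{a+u}+a\mu_a+a\mu_u=2u.\]
Such $u$ generate $V^+$.
\item If $(x,z)$ is admissible, this follows from the additivity of $\mu_a$ and the relation $\mu_c\mu_a=\mu_a\mu_{c\mu_a}$ for $c=x$, $z$ and $x+z$. Both sides are biadditive in $(x,z)$, so Lemma~\ref{lem:gen}(\textit{ii}) applies.\qedhere
\end{enumerate}
\end{proof}

By (\textit{i}), the formula $Q_x=\frac12Q_{x,x}$ extends $Q$ from the units to a quadratic map on $V^\sigma$, with polarization $Q_{x,z}$. By (\textit{iii}), any $\mu$-map is an isomorphism from $(V^+,V^-)$ to $(V^-,V^+)$, so each statement below needs to be proved for one sign only.

\begin{lemma}\label{lem:poly}
Let $f(x)=F(x,\dots,x)$, where $F$ is a multiadditive map from $(V^\sigma)^d$ to a $\Z[\frac16]$-module and $1\le d\le4$. If $f$ vanishes on all units, then for every $x\in V^\sigma$ and every unit $z$, all coefficients of the expansion of $f(x+tz)$ in powers of $t$ are zero. In particular, $f=0$.
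\end{lemma}
\begin{proof}
The coefficient of $t^d$ is $f(z)=0$, so the polynomial has degree at most $3$. By Lemma~\ref{lem:gen}(\textit{i}), it vanishes at four of the integers $0,\pm1,\pm2$. Their Vandermonde determinant is invertible in $\Z[\frac16]$.
\end{proof}

\subsection{Proving the axioms}

\begin{proposition}\label{prop:axioms}
The identities \textnormal{(JP1)}, \textnormal{(JP2)} and \textnormal{(JP3)} hold in $(V^+,V^-)$.
\end{proposition}
\begin{proof}
For a unit $a\in V^+$, Lemma~\ref{lem:basic}(\textit{iii}) and $\mu_a^2=1$ give
\begin{equation}\label{eq:F}
\{yQ_a,v,wQ_a\}=\{y,vQ_a,w\}Q_a\qquad(y,v,w\in V^-).
\end{equation}
This has degree $4$ in $a$, so it holds for all $a\in V^+$ by Lemma~\ref{lem:poly}. Setting $w=y$ and halving gives (JP3).

Now fix units $a,z\in V^+$, and put $b=a^{-1}$ and $P=Q_{a,z}$. Replace $a$ by $a+tz$ in \eqref{eq:F} and compare the coefficients of $t$:
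\[\{yP,v,wQ_a\}+\{yQ_a,v,wP\}=\{y,vP,w\}Q_a+\{y,vQ_a,w\}P.\]
Put $\delta=Q_bP\in\End V^+$ and $\eps=PQ_b\in\End V^-$, and write $x=yQ_a$ and $u=wQ_a$. The left side is $\{x\delta,v,u\}+\{x,v,u\delta\}$. By \eqref{eq:F}, the right side is $\{x,v\eps,u\}+\{x,v,u\}\delta$. So we have the derivation rule
\begin{equation}\label{eq:D}
\{x,v,u\}\delta=\{x\delta,v,u\}-\{x,v\eps,u\}+\{x,v,u\delta\}\qquad(x,u\in V^+,\ v\in V^-).
\end{equation}
By Lemma~\ref{lem:basic}(\textit{ii}), $bP=2z$, and therefore $a\delta=2z$ and $b\eps=2zQ_b$.

\smallskip
\emph{First substitution: $(x,v)=(a,b)$.} The first and last terms of \eqref{eq:D} both equal $2u\delta$. Halving the other two gives
\begin{equation}\label{eq:S}
\{z,b,u\}=\{a,zQ_b,u\}.
\end{equation}
Being additive in $z$, this holds for all $z,u\in V^+$. Together with \eqref{eq:F} it yields
\[\{a,y,wQ_a\}=\{yQ_a,b,wQ_a\}=\{y,a,w\}Q_a.\]
This is (JP1) for the unit $a$. It has degree $3$ in $a$, so Lemma~\ref{lem:poly} gives (JP1) in general.

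\smallskip
\emph{Second substitution: $(x,v)=(z,b)$.} By \eqref{eq:S} with $z$ and $u$ interchanged,
\[u\delta=\{a,uQ_b,z\}=\{z,b,u\}\qquad\text{for all }u\in V^+.\]
So the first and last terms of \eqref{eq:D} both equal $u\delta^2$, and $z\delta=2bQ_z$. Halving the other two terms gives
\[\{bQ_z,b,u\}=\{z,zQ_b,u\}.\]
This is (JP2) for arbitrary units $z\in V^+$ and $b\in V^-$. It has degree $2$ in each of them, so two applications of Lemma~\ref{lem:poly} give (JP2) in general.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\M$ be a local Moufang set satisfying \textnormal{(J1)--(J4)}. Then $V=(V^+,V^-)$, with $Q_x=\frac12Q_{x,x}$, is a local Jordan pair over $\Z$. Its non-invertible elements form the proper ideal $\Rad V=(\overline{0},\overline{\infty})$, and $V^+$ and $V^-$ are uniquely $2$- and $3$-divisible.
\end{theorem}
\begin{proof}
Divisibility is Lemma~\ref{lem:basic}(\textit{i}). Each identity of Proposition~\ref{prop:axioms} is homogeneous of degree at most $4$ in each variable. Since $4!$ is invertible, it is equivalent to its complete polarization, which is multiadditive and so persists under scalar extension. Hence $V$ is a Jordan pair.

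Every $\mu$-map sends $I^-$ into $I^+$, so $\{x,I^-,z\}\subseteq I^+$ for admissible $(x,z)$, and then for all $x,z\in V^+$ by Lemma~\ref{lem:gen}(\textit{ii}). For $z\in I^+$ and a unit $b\in V^-$ we have $zQ_b\in I^-$, so \eqref{eq:S} gives $\{z,b,V^+\}\subseteq I^+$. The units generate $V^-$, so $\{I^+,V^-,V^+\}\subseteq I^+$. The same holds with the signs reversed, and $I^\sigma$ is closed under halving by (J3). Thus $(I^+,I^-)$ is an ideal, and it is proper because units exist.

If $x\in I^\sigma$, then the image of $Q_x$ lies in $I^\sigma\ne V^\sigma$, so $x$ is not invertible. Every other element is a unit, and hence invertible. So $V$ is local, and $\Rad V=(I^+,I^-)$ by Proposition~\ref{prop:loos}(\textit{v}).
\end{proof}

\section{The two constructions are inverse}\label{sec:back}

\begin{theorem}\label{thm:forth}
Let $V$ be a local Jordan pair with $V^+$ uniquely $2$- and $3$-divisible. Then $\M(V)$ satisfies \textnormal{(J1)--(J4)}, and Theorem~\ref{thm:main} returns $V$, viewed as a Jordan pair over $\Z$.
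\end{theorem}
\begin{proof}
The two groups attached to $\M(V)$ are $[V^+]\cong V^+$ and $[V^-]\cong V^-$, and its units are the invertible elements. Condition (J1) is part of Theorem~\ref{thm:MV}, (J2) is clear, and (J3) follows from $Q_{nv}=n^2Q_v$. The $\mu$-map of a unit $[v]=[-v^{-1}]$ is $\nu_v$, which acts as $Q_v$ on $V^-$ and as $Q_{-v^{-1}}$ on $V^+$. So on units, the maps $Q$ of Construction~\ref{con:V} are those of $V$. The polarizations in $V$ therefore satisfy (J4), and they determine the quadratic maps.
\end{proof}

\begin{theorem}\label{thm:back}
Let $\M$ be a local Moufang set satisfying \textnormal{(J1)--(J4)}, and let $V$ be its Jordan pair. Then $\M\cong\M(V)$.
\end{theorem}
\begin{proof}
For a unit $a\in V^\sigma$, the element $a^{-1}$ of Construction~\ref{con:V} is its inverse in $V$, and $-a^{-1}\in V^{-\sigma}$ is the same point of $X$ as $a$. So $[x]\mapsto x$ is a bijection $X(V)\to X$. It matches the equivalence classes because $\Rad V^\sigma=I^\sigma$. Identify the two sets. The two local Moufang sets then have the same maps $\alpha_x$ on $V^+$ and the same maps $\zeta_y$ on $V^-$. By Theorem~\ref{thm:MV}, they have the same $\mu$-maps on all of $X$.

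Let $a$ be a unit and $p\sim\infty$. In both local Moufang sets, $\alpha_a=\zeta_a\mu_a\zeta_a$. Since $p$ and $p\zeta_a\mu_a\sim-a$ lie in $V^-$, computing $p\alpha_a$ in this way uses $\zeta_a$ only on $V^-$. Hence the two versions of $\alpha_a$ agree on all of $X$. The units generate $V^+$, so the same is true of every $\alpha_x$, and, after conjugation by $\mu_a$, of every $\zeta_y$. By (LM3), all root groups coincide.
\end{proof}

\begin{corollary}
The assignment $V\mapsto\M(V)$ induces a bijection from the isomorphism classes of local Jordan pairs over $\Z[\frac16]$ to the isomorphism classes of local Moufang sets satisfying \textnormal{(J1)--(J4)}.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:forth} and~\ref{thm:back}, recalling that all choices of $(0,\infty)$ are conjugate under $G$.
\end{proof}

\begin{remark}
In \cite[Theorem~6.4]{DMR}, the conclusion of Theorem~\ref{thm:back} is reached under an extra hypothesis~$(*)$, which amounts to $p\alpha_x=p^x$ for all $p\sim\infty$ and $x\in V^+$. The proof above shows that $(*)$ follows from (J1)--(J4). This answers the question raised in \cite[Remark~6.5]{DMR}.
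\end{remark}

\end{document}
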